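\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{Broadcasting scenario}
\newcommand{\gs}{Gossiping scenario}
\newcommand{\bt}{T_{\mathrm{B}}}
\newcommand{\gt}{T_{\mathrm{G}}}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\begin{document}
\title{Sharp Asymptotics for Infectious Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ agents that perform random walks on an $n$-node grid and pass on rumors when they meet. Pettarin, Pietracaprina, Pucci and Upfal showed that on the square grid the broadcasting and gossiping times are $n/\sqrt m$ up to polylogarithmic factors. We determine both times up to a factor $1+o(1)$, in the whole range $1\ll m\ll n$ and in every dimension $d\ge2$. On the square grid the gossiping time is asymptotic to $n\sqrt{2\log(n/m)/(\pi m)}$ when $m\gg\log n\,(\log\log n)^2$, and to $3n\log n\log m/(\pi m)$ when $m$ is well below this threshold. A single formula covers both cases and the transition between them. We also find the leading constant in the speed of the Frog Model at low density, and show that its limit shape becomes a Euclidean ball. This answers a question of Fukushima and Kubota.
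\end{abstract}

\section{Introduction}
Independent random walks that exchange information on contact are a basic model for rumors and epidemics in a mobile population. We study the two scenarios of Pettarin, Pietracaprina, Pucci and Upfal~\cite{PPPU10} on the $d$-dimensional grid $G_n$ with side $L$ and $n=L^d$ nodes, where $d\ge2$ is fixed. In both, $m$ agents start at independent, uniformly random nodes.

\medskip\noindent{\bf \bs:} One agent, the source, knows a rumor and walks. Every other agent stands still until an informed agent visits its node, and then learns the rumor and walks too. The \emph{broadcasting time} $\bt$ is the number of steps needed to inform everybody.

\medskip\noindent{\bf \gs:} All agents walk from the start, each with a rumor of its own. Agents at the same node share everything they know. The \emph{gossiping time} $\gt$ is the number of steps needed for everybody to know every rumor.

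\medskip
For $d=2$, both times are shown in~\cite{PPPU10} to be $\tilde\Theta(n/\sqrt m)$. We find their first-order asymptotics. Let $K=\frac1\pi\log(n/m)$ if $d=2$. If $d\ge3$, let $K$ be the expected number of visits of a simple random walk on $\Z^d$ to its starting point, time $0$ included. Put
\[
\lambda=\frac{m}{Kn},\qquad
\tau(\Delta)=\frac1\lambda\left(\frac{\log m}{2}+\sqrt{\frac{\log^2m}{4}+\frac{d\lambda\Delta^2}{2}}\right),
\]
and let $\Delta_0$ be the Euclidean distance from the initial node of the source to the farthest corner of $G_n$. We prove that whenever $m\to\infty$ and $m/n\to0$, with probability tending to one,
\begin{equation}\label{main}
\bt=(1+o(1))\Big(\tau(\Delta_0)+\frac{\log m}{\lambda}\Big),\qquad
\gt=(1+o(1))\Big(\tau(\sqrt d\,L)+\frac{2\log m}{\lambda}\Big).
\end{equation}
These are Theorems~\ref{UB}, \ref{LB}, \ref{UG} and~\ref{LG}. On the square grid they give
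\begin{align*}
\bt&\sim\Delta_0\sqrt{\frac{n\log(n/m)}{\pi m}},&\gt&\sim n\sqrt{\frac{2\log(n/m)}{\pi m}}&&\text{if } m\gg\log n\,(\log\log n)^2,\\
\bt&\sim\frac{2n\log n\log m}{\pi m},&\gt&\sim\frac{3n\log n\log m}{\pi m}&&\text{if } m\ll\log n\,(\log\log n)^2.
\end{align*}
In particular, the rumor crosses a static population and a moving one at asymptotically the same speed.

Formula~\eqref{main} can be read as follows. An informed agent meets new agents at rate $\lambda$, so the informed agents resemble a branching Brownian motion. Such a process needs time $\tau(\Delta)$ to reach the density of the population at distance $\Delta$. The last agent waits a further $\lambda^{-1}\log m$ steps for a meeting. In gossiping, the slowest rumor also waits that long to leave its owner. The main task is to justify this picture although the rumor uses up the agents around it, and although $m/n$ may tend to zero arbitrarily slowly.

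For $\Omega(n)\le m\le n^{O(1)}$ our proof shows that both times are $\Theta(L)$. We do not identify the constant in that range.

\subsection{Related work}
The closest work is~\cite{PPPU10} and its sequel~\cite{PPPU11}. The former asks what happens in higher dimensions. Lam, Liu, Mitzenmacher, Sun and Wang~\cite{LLMSW} answered this for one rumor among moving agents, up to polylogarithmic factors and outside a window around $m=L^{d-2}$. Gracar and Stauffer~\cite{GS} obtained the order $\Theta(L)$ for continuous-time walks on the torus at fixed density. The order $n\log n\log m/m$ was proposed for the square grid in~\cite{WKK} and refuted in general in~\cite{PPPU10}. By~\eqref{main}, it is the order of $\bt$ and $\gt$ precisely when $m=O(\log n\,(\log\log n)^2)$.

On $\Z^d$ the \bs\ is known as the Frog Model. Shape theorems were proved for it in~\cite{AMPR}, and for moving agents by Kesten and Sidoravicius~\cite{KS05,KS08}. They do not give the speed. Gaudilli\`ere and Nardi~\cite{GN} bounded the speed at low density $\rho$ by $O(\sqrt\rho)$. Recently Fukushima and Kubota~\cite{FK} determined the speed of the Frog Model up to constant factors as $\rho\to0$. They suggested a branching Brownian limit and asked whether the rescaled shape tends to a Euclidean ball. Theorem~\ref{shape} shows that it does, and gives the radius. Sharp asymptotics for a different parameter of the Frog Model on tori, the lifetime needed to cover the graph, are due to Benjamini, Fontes, Hermon and Machado~\cite{BFHM}.

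The factors $2$ and $3$ that appear for small $m$ are familiar from mean-field models~\cite{Janson,CRRZ}. Several of our tools are also known. Lower bounds by counting chains of transmissions appear in~\cite{KS05,GN,FK}. Meeting probabilities are estimated through the number of meetings in~\cite{PPPU10}. Exponential tilting, Kac's moment method and comparison with oriented percolation~\cite{Durrett} are classical.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up notation and basic estimates. Section~\ref{sec:steer} shows how to steer a growing group of informed agents. Section~\ref{sec:bs} treats the \bs. Most of its lemmas are proved for both scenarios at once, and Section~\ref{sec:gs} adds what is needed for gossiping.

\section{Preliminaries}\label{sec:prelim}
The nodes of $G_n$ are $\{1,\dots,L\}^d$. At each step a walk picks one of the $2d$ directions uniformly, and stays put if the move would leave the grid. In the \bs\ each agent's walk is sampled in advance and is run from the moment the agent is informed. In both scenarios, deleting agents can only delay the information of the others.

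Limits are taken as $m\to\infty$ and $\rho=m/n\to0$, and \emph{w.h.p.}\ means with probability $1-o(1)$. We fix a small $\eps>0$. Positive constants $c,C$ may depend on $d$ and $\eps$, while $O(\eps)$ hides a dependence on $d$ only. All estimates are claimed for $m\ge m_0(\eps)$ and $\rho\le\rho_0(\eps)$. We omit immaterial roundings.

\paragraph{Units.} Let $\ell=\lambda^{-1/2}$. \emph{From now on an edge has length $1/\ell$ and a step has duration $1/\ell^2$}, so the times to be estimated are $\lambda\bt$ and $\lambda\gt$. Distances are Euclidean. Put
\[
\Lambda=\log m,\qquad R=L/\ell,\qquad N=\rho\ell^d=K\ell^{d-2},\qquad M=\min\{N,m\}.
\]
The grid has side $R$, and $N\to\infty$ is the number of agents per unit volume. Note that $m=NR^d$ and $\rho\ell^2=K$. In the \bs\ we condition on the initial node of the source and let $D=\Delta_0/\ell$. In the \gs\ we let $D=\sqrt dR$. Let $\Psi$ be the positive solution of
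\begin{equation}\label{psi}
\Psi-\frac{dD^2}{2\Psi}=\Lambda .
\end{equation}
It lies between the maximum and the sum of $\Lambda$ and $D\sqrt{d/2}$. Then \eqref{main} says that $\lambda\bt\sim\Psi+\Lambda$ and $\lambda\gt\sim\Psi+2\Lambda$.

\paragraph{Lifts.} The \emph{walls} are the $2d$ hyperplanes lying half an edge outside the faces of $G_n$. Let $\Gamma$ be the group generated by the reflections in them. Folding the infinite lattice by $\Gamma$ maps a simple random walk to a walk on $G_n$, and does not increase distances. The \emph{lifts} of a node $y$ are the points $gy$, $g\in\Gamma$. A path is lifted by choosing a lift of one of its points. Each reflection changes the parity of a lattice point. Hence every node has a lift \emph{of each parity} within distance $\sqrt dR$ of any given point.

\paragraph{Random walk estimates.} For the walk on the infinite lattice, let $p_j$ be the law after $j$ steps, let $K_j=\sum_{i=0}^jp_i(0)$, and let $q_j$ be the probability of no return in $j$ steps. We use the following standard facts~\cite{DE,LL}. With $t=j/\ell^2$,
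\begin{equation}\label{gauss}
p_j(x)\le Cj^{-d/2}e^{-c|x|^2/t},\qquad
\Pr(\text{the walk reaches distance $r$ by time $t$})\le Ce^{-cr^2/t}.
\end{equation}
Also $p_j(x)\ge cj^{-d/2}$ if $j$ is large, $|x|=O(\sqrt t)$ and $x$ has the parity of $j$. Finally $q_j\sim1/K_j$, and $K_j\sim\frac1\pi\log j$ if $d=2$. Thus $K_j\sim K$ whenever $j=\ell^{2+o(1)}$. In particular,
\begin{equation}\label{j0}
j_0=\lceil\ell^2/\log^2\ell\rceil\quad\text{satisfies}\quad \rho j_0=o(1),\quad q_{j_0}\sim1/K .
\end{equation}

The transition probabilities on $G_n$ are $P_j(x,y)=\sum_gp_j(gy-x)$. By~\eqref{gauss}, all but the $O(1)$ nearest lifts contribute $O(1/n)$ in total. Hence $P_j(x,y)\le C(j^{-d/2}+1/n)$, and
\begin{equation}\label{crude}
\sum_{j\le s\ell^2}\max_{x,y}P_j(x,y)\le CK\log s\qquad(2\le s\le m).
\end{equation}
For the same reason, the lifts of $y$ at least $r_0\ge1$ edge lengths away from $y$ contribute to $\sum_{j\le s\ell^2}P_j(y,y)$ at most
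\begin{equation}\label{images}
\frac{CsK}{m}+\begin{cases}C\log(2+s\ell^2/r_0^2)&d=2,\\ Cr_0^{2-d}&d\ge3.\end{cases}
\end{equation}

\begin{defi}[idle trajectory, mass]
The \emph{idle trajectory} of an agent is the path it would follow if it were never informed. It is constant in the \bs\ and a stationary walk in the \gs. Let $\nu$ be $m$ times its law. For a path $\gamma$ and a time interval $I$, let $H(\gamma,I)$ be the set of idle trajectories that meet $\gamma$ on $G_n$ during $I$. The \emph{mass} of $\gamma$ on $I$ is $\nu(H(\gamma,I))$.
\end{defi}
In the \bs\ we regard the presampled walk as a mark on the idle trajectory, and also write $\nu$ for the marked measure.

\begin{lemm}\label{mass}
Let $I$ have length $s$, and let $X$ be the mass on $I$ of a walk $\gamma$ started at any node.
\begin{enumerate}
\item $\E X^k\le k!\,\bar s^{\,k}$ for all $k\ge1$, where $\bar s=\rho\sum_{j\le s\ell^2}q_j\le(1+o(1))s+o(1)$.
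\item Let $2\le s\le m$, and let $Z$ count the meetings of $\gamma$ with a fixed path during $I$. Then $\Pr(Z>0)\ge c\,\E Z/(K\log s)$.
\item Let $2\le s\le m$. Then $\E X\ge cs/\log s$. Also, among $m$ stationary walks, the expected number that meet a fixed path during $I$ is at least $cs/\log s$.
\end{enumerate}
\end{lemm}
\begin{proof}
The trajectories that meet $\gamma$ at the $j$-th step of $I$ have measure $\rho$. Lift such a trajectory through the meeting point and reverse time. Its difference with $\gamma$ is a simple random walk, observed at every step or at every second step. So the meeting is the first one in $I$ with probability at most $q_j$. This gives $\E X\le\bar s$, and~\eqref{j0} bounds $\bar s$.

Let $Y_j$ be the measure of the trajectories first met at step $j$, and let $X_j$ be the mass of $\gamma$ from step $j$ on. Then $X^k\le k\sum_jY_jX_j^{k-1}$. Part 1 follows by the Markov property and induction on $k$.

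By~\eqref{crude} and the Markov property at the first meeting, $\E(Z\mid Z>0)\le CK\log s$. This is Part 2. Part 3 follows by averaging Part 2 over the idle trajectory, or over the starting node of the walk.
\end{proof}

\section{Steering a group of informed agents}\label{sec:steer}
This section applies to both scenarios. Divide the agents into $\lceil10/\eps\rceil$ classes of nearly equal size. To carry the rumor of an agent $a$ to an agent $b$, we use only agents outside their two classes. By taking a Poisson number of these we obtain two independent Poisson processes: the \emph{helpers}, with intensity $(1-\eps)\nu$, and the \emph{reserves}, with intensity $\eps\nu/2$. They depend on $a,b$ only through their classes. There are enough agents for this except with probability $e^{-cm}$. As there are $O(1)$ pairs of classes, we ignore that event.

We follow the lifted walks of some informed agents, called \emph{carriers}, beginning with $a$. We may discard carriers at will. Time is cut into \emph{rounds} of a small length $h=h(\eps)$. In each round some carriers make one probe each, one after another. We keep a set $F$ of \emph{examined} idle trajectories, initially empty.

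\begin{defi}[probe]
Reveal the path $\gamma$ of the carrier during the round. Let $I$ be the final part of the round of length $(1-\eps)h$, and let $H=H(\gamma,I)$. The probe is \emph{regular} if $\nu(H)\le1$ and $\gamma$ stays within $h^{1/4}$ of its starting point. In that case reveal the helpers in $H\setminus F$ up to the end of the round, and add $H$ to $F$. Lift each of these helpers through its first meeting with $\gamma$ in $I$. If some of them end the round within $h^{1/4}$ of their meeting points, one of those is \emph{recruited} and is a carrier from the next round on.
\end{defi}

Given everything revealed so far, the helpers outside $F$ form a Poisson process with the original intensity. Since $F$ never depends on later rounds, the unrevealed continuations of the carriers are independent walks. All helpers in $F$ are informed, and at any step all lifted carriers have the same parity. In the \bs\ we start the walk of a recruit when the carrier meets it. The recruit may really have been informed earlier, but then it runs the same walk earlier. So a node visited by a carrier is visited no later in the true process.

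The following quantity controls the effect of earlier probes. Let $\sigma_i=1$ in the \bs\ and $\sigma_i=\sqrt{i+1}$ in the \gs, and put $\psi_i(z)=\sigma_i^{-d}e^{-|z|/\sigma_i}$. The \emph{load} of a probe made from $x$ in round $i$ is
\[
\frac1N\sum_{(x',i')}\ \sum_{g\in\Gamma}\psi_{i-i'}(x-gx'),
\]
where $(x',i')$ runs over the starting points and rounds of all earlier probes, including those of the same round.

Suppose a set in a ball of radius $O(R+1)$ has at most $k$ points per unit ball. Then its images under $\Gamma$ have at most $Ck\max\{1,R^{-d}\}=CkN/M$ points per unit ball. Therefore
\begin{equation}\label{load}
\text{probes made from such a set in one round add at most $Ck/M$ to any load.}
\end{equation}
In particular, one probe adds at most $C/M$.

\begin{lemm}\label{probe}
For every sufficiently small $h$ there is $\delta_0>0$ such that a probe with load at most $\delta_0$ recruits a helper with conditional probability at least $(1-5\eps)h$.
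\end{lemm}
\begin{proof}
Let $X=\nu(H)$. We first show that $\E X\ge(1-\eps-o(1))h$. Put $L'=\min\{L,\ell\}$, and call a node \emph{inner} if it is at least $r_0=L'/\log L'$ edges from every wall. By~\eqref{gauss}, at each step of $I$ the carrier is at an inner node with probability $1-o(1)$. Let $Z$ count the meetings of an idle trajectory with $\gamma$ at inner nodes during $I$. Then $\E\int Z\,d\nu\sim(1-\eps)hK$. Given that the first of these meetings is at $y$, the mean of $Z$ is at most $\sum_{j\le2h\ell^2}P_j(y,y)$. This sum is at most $(1+o(1))K$ by~\eqref{images}; for $d=2$ use $\ell^2/r_0^2\le(1+K/m)\log^2\ell=O(K^3)$. The bound on $\E X$ follows.

By Lemma~\ref{mass}, $\E X^2\le3h^2$. By this and~\eqref{gauss}, the probe is irregular with a probability that tends to $0$ with $h$. So for small $h$, Cauchy--Schwarz shows that irregular probes contribute at most $\eps h/4$ to $\E X$. Also for small $h$, at least a fraction $1-\eps$ of $H$ ends the round within $h^{1/4}$ of the meeting point. For a regular probe the number of candidates for recruitment is thus Poisson, with mean between $(1-2\eps)X-\nu(H\cap F)$ and $X$. Since $1-e^{-y}\ge y-y^2/2$, the probability of recruiting is at least $(1-4\eps)h-\E\nu(H\cap F)$.

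It remains to bound $\E\nu(H\cap F)$ by $C$ times the load. Let the present probe start from $x$ in round $i$. Let $H'$ be the set examined by an earlier regular probe along $\gamma'$, made from $x'$ in round $i'$. Split $H'$ according to the first meeting with $\gamma'$ in the interval of that probe. After that meeting the idle trajectory is unconditioned, and this splitting accounts for all meetings with $\gamma$ from then on. Earlier meetings with $\gamma$ are possible only if $i'=i$. For those, split $H'$ according to the last meeting with $\gamma'$. Before it the trajectory is unconditioned, by reversibility.

Now $\nu(H')\le1$, and $g\gamma'$ stays within distance $1$ of $gx'$. After a union bound over $g$, it suffices to prove the following. An idle trajectory $\xi$ on the infinite lattice, run forward or backward from a point $y$ at a time $t'$ of round $i'$, meets $\gamma$ during $I$ with probability at most $C\psi_{i-i'}(x-y)/N$.

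Let $S$ be the displacement of $\gamma$ between the start of its round and the start of $I$. If $i'<i$, subtract from it the displacement of $\xi$ between $t'$ and the start of $I$. Then $S$ is the position of a walk after a time of order $\sigma_{i-i'}^2$, so $\Pr(S=z)\le C\ell^{-d}\psi_{i-i'}(z)$ by~\eqref{gauss}. A meeting means that $x-y+S\in\mathcal R$, where the set $\mathcal R$ is built from the remaining steps of $\gamma$ and $\xi$ in round $i$. This set is independent of $S$ and lies in a translate of the range of a walk of duration $2h$. The proof of Lemma~\ref{mass}(1) gives $\E|\mathcal R|^2\le C\rho^{-2}$. Moreover $\max_{z\in\mathcal R}|z|$ has Gaussian tails. By Cauchy--Schwarz, the meeting probability is at most
\[
C\ell^{-d}\psi_{i-i'}(x-y)\,\E\big(|\mathcal R|\,e^{\max_{z\in\mathcal R}|z|}\big)\le\frac{C\psi_{i-i'}(x-y)}{\rho\ell^d}.\qedhere
\]
\end{proof}

The next lemma moves a group of carriers at velocity $u$ while it grows at a rate close to $1-d|u|^2/2$. We call the procedure a \emph{convoy}.

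\begin{lemm}\label{convoy}
There are constants $h$, $B\ge1$ and $C_0$ with the following property. Let $0\le\beta\le1-\frac d2|u|^2-10\eps$, and let $k_0,k_1,\ldots\ge1$ be \emph{quotas} with $k_{i+1}\le e^{\beta h}k_i$. Given $k_0$ carriers within distance $B$ of a point $z$, there is a procedure such that:
\begin{enumerate}
\item in its round $i\ge0$ it makes at most $\lceil k_i\rceil$ probes, all from within distance $B$ of $z+ihu$;
\item if these probes have load at most $\delta_0$, round $i$ fails with conditional probability at most $e^{-ck_i}$;
\item after $i$ rounds without failure it has at least $k_i/C_0$ carriers within distance $B$ of $z+ihu$.
\end{enumerate}
\end{lemm}
\begin{proof}
At the start of round $i$, give a carrier at $z+ihu+x$ the weight
\[
f(x)=C_1\exp(d\,u\cdot x-\eps|x|^2)\,\mathbf 1_{\{|x|\le B\}}.
\]
Once $B$ is fixed, choose $C_1,C_0$ so that $1\le f\le C_0$ on the ball for all $|u|\le1$. We maintain total weight at least $k_i$. In round $i$ we keep a minimal set of carriers with this weight, and each of them probes. The round fails if they and their recruits end with total weight below $k_{i+1}$. Parts 1 and 3 are clear.

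Let $Y$ be a centered Gaussian vector with covariance $(h/d)\,\mathrm{Id}$, and let $\zeta=2\eps h/d$. For $|x|\le B$, completing the square gives
\[
\frac{\E f(x+Y-hu)}{f(x)}=e^{-dh|u|^2/2}(1+\zeta)^{-d/2}\exp\Big(\frac{\eps\zeta|x|^2}{1+\zeta}\Big)
\Pr\Big(\Big|\frac{x}{1+\zeta}+\frac{Y}{\sqrt{1+\zeta}}\Big|\le B\Big).
\]
Given $h$, take $B\ge1+\sqrt d/\eps$ so large that the last probability is at least $1-\eps h/2$ for all $|x|\le B$. The displacement of a carrier in one round converges in law to $Y$. The expectations of the functions $f(x+\cdot-hu)$ converge uniformly in $x$ and $u$. Hence the expected new weight of the carrier itself is at least
\[
(1-\eps h)\exp\Big(h\Big[\frac{\eps^2|x|^2}{d}-\eps-\frac d2|u|^2\Big]\Big)f(x).
\]
If $|x|\ge\sqrt d/\eps$, this is at least $(1+(\beta+2\eps)h)f(x)$. If $|x|<\sqrt d/\eps$, it is at least $(1-2\eps h-\frac d2|u|^2h)f(x)$. In the second case a recruit has weight at least $(1-\eps)f(x)$, provided $h$ is small in terms of $\eps$. By Lemma~\ref{probe} it adds at least $(1-6\eps)hf(x)$ in expectation.

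In both cases the probe yields a weight in $[0,2C_0]$ with conditional mean at least $(1+(\beta+2\eps)h)f(x)$. Since $e^{\beta h}\le1+(\beta+\eps)h$, Part 2 follows from the Chernoff bound for adapted bounded variables.
\end{proof}

Several convoys may run at once with disjoint sets of carriers. Their rounds are executed one after another, and Part 2 holds given the entire past. So, as long as loads are at most $\delta_0$, the failures are dominated by \emph{independent} events of probabilities $e^{-ck_i}$. In particular, a convoy that starts from one carrier with quotas $k_i=e^{\eps hi}$ succeeds with probability at least
\[
c_0=\prod_{i\ge0}\big(1-\exp(-ce^{\eps hi})\big)>0 .
\]

\section{The \bs}\label{sec:bs}

\subsection{An upper bound on the broadcasting time}
Call the grid \emph{large} if $R\ge\Lambda^{13d^2}$, and \emph{small} otherwise. On a large grid only the speed of the rumor matters. On a small grid we must also account for the terms $\Lambda$. Lemmas~\ref{large}--\ref{last} hold in both scenarios. In them, $a$ is the owner of the rumor and $x_0$ is its initial position.

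\begin{lemm}\label{large}
Let the grid be large and put $w=R^{1/(6d^2)}$. A given agent $b$ learns the rumor of $a$ by time $(1+O(\eps))D\sqrt{d/2}$ with probability at least $1-e^{-\sqrt w}\ge1-m^{-3}$.
\end{lemm}
\begin{proof}
Put
\[
r=R^{1/3}=w^{2d^2},\quad J=w^d,\quad r'=w^{d+1},\quad u_0=\sqrt{2(1-12\eps)/d},\quad \Theta=D/u_0,
\]
and $t_*=r^2+\Theta+r'^2$. Condition on the idle trajectory of $b$. Lift it so that its position $y$ at time $t_*$ satisfies $|y-x_0|\le D$. In the \gs, choose a lift with the parity of the carriers. Except with probability $Ce^{-cw}$, it stays within $r'$ of $y$ during $I_*=[t_*,t_*+r'^2/w]$. Use orthonormal coordinates with origin $x_0$ and with $y$ on the nonnegative first axis.

\emph{Seeding.} For $v\in\{1,\dots,J\}^{d-1}$ let $Q_v=[-1,1]\times\prod_i[2v_ir/J,(2v_i+1)r/J]$. Cut the time interval $[0,r^2/w]$ into $w$ equal pieces. By Lemma~\ref{mass} and the Paley--Zygmund inequality, on each piece the walk of $a$ has mass at least $cr^2/(w^2\log r)$ with conditional probability at least $c/\log^2r$. So, except with probability $Ce^{-cw/\log^2w}$, the walk has at least this mass on $[0,r^2/w]$ and stays within $r$ of $x_0$.

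A reserve met in this interval, lifted through its first meeting, lies in $Q_v$ at time $r^2$ with probability at least $c(r/J)^{d-1}r^{-d}$. The number of such reserves is Poisson with mean at least $cr/(w^2J^{d-1}\log r)\ge w$. Except with probability $J^{d-1}e^{-w}$, we can therefore pick one as a carrier in every $Q_v$. No helper has been examined yet.

\emph{Transport.} For the next $\Theta$ time units, attach to each $v$ a moving point, its \emph{guide}. The last $d-1$ coordinates of the guide move linearly from those of the chosen carrier to $wv$, at speed $O(r/R)=o(1)$. The first coordinate is common to all guides. It starts at $0$, has velocity $u_0$ and then $-u_0$, and turns so as to end within $O(1)$ of $|y|$. Distinct guides are always at least $w$ apart.

Let $k=2\lceil\delta N\rceil$, for a small constant $\delta$ chosen below. Each carrier first runs a convoy along its guide with quotas $e^{\eps hi}$, until the quota is $C_0k$. This takes time $O(\log N)=o(R)$. Cut the remaining time into periods of length $A$, where $e^{\eps A}=2C_0$, and let the turn occur between two periods. After $i$ periods, the \emph{sites} of $v$ are the points displaced from its guide by $\eps Az$ in the second coordinate, for integers $z\equiv i\pmod2$ with $|\eps Az|\le w/4$. A site that has received $k$ carriers sends $k/2$ of them to each of the sites $z\pm1$ of the next period, by convoys with $\beta=\eps$. Lemma~\ref{convoy} applies because $|u|^2\le u_0^2+4\eps^2$. A successful convoy delivers $k$ carriers.

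We check the loads. In any round the probes start within distance $B$ of one hyperplane, with at most $Ck$ of them per unit ball. Fix a point $x$. Let $\zeta_i$ be its signed distance to the hyperplane used $i$ rounds ago. The probes $x'$ of that round satisfy
\[
\sum_{x'}\psi_i(x-x')\le Ck\,\sigma_i^{-1}e^{-|\zeta_i|/(2\sigma_i)}.
\]
On each side of the turn, $|\zeta_i|=u_0h|i-i_0|$ for some real $i_0$. The sum $\sum_i\sigma_i^{-1}e^{-c|i-i_0|/\sigma_i}$ is bounded uniformly in $i_0$, as one sees by treating $i\in[i_0/2,2i_0]$ separately. So each $g\in\Gamma$ contributes at most $Ck/N$ to a load. All probes lie in a ball of radius $CR$, and only $O(1)$ images of this ball come within distance $R$ of $x$. Since $\sigma_i\le C\sqrt R$, the other images contribute $o(k/N)$ in total. Thus all loads are at most $Ck/N$, with $C$ independent of $\delta$. Choose $\delta$ so that this is at most $\delta_0$.

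The convoys between sites now dominate independent oriented bond percolations, one for each $v$. Each takes place in a strip of width at least $cw$ and length $O(R)$, and bonds are closed with probability $p\le Ce^{-c\delta N}=o(1)$. We apply the usual contour argument~\cite{Durrett}. If the first site is not joined to the end of the strip, a dual contour separates its cluster from that end. The contour either crosses the strip or encloses the first site, possibly together with one side of the strip. At least a third of the bonds it cuts point out of the cluster and are closed. The probability of this is at most
\[
\sum_{j\ge1}Cj^2\,3^jp^{j/3}+CR\sum_{j\ge cw}3^jp^{j/3}\le\frac12 .
\]
Hence the successes of the different $v$ dominate independent events of probability $c_0/2$. Except with probability $e^{-cJ}$, we obtain at least $cJ^{d-1}N$ carriers within $Cr'$ of $y$ at time $t_*-r'^2$.

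\emph{Delivery.} Let these carriers walk freely. Each has an expected number of at least $c(r'^2/w)\ell^2(r'\ell)^{-d}$ meetings with $b$ during $I_*$. By Lemma~\ref{mass}(2), it meets $b$ with probability at least $c/(Nwr'^{\,d-2}\log w)$. As $J^{d-1}/(wr'^{\,d-2})=w$, they all miss $b$ with probability at most $e^{-cw/\log w}$. The failure probabilities sum to less than $e^{-\sqrt w}$, and $I_*$ ends at time $\Theta+o(R)$.
\end{proof}

Now let the grid be small. Then $M\ge m/\Lambda^{O(1)}$, so by~\eqref{load} any $\Lambda^{O(1)}$ probes add $o(1)$ to every load. We follow the rumor through four phases of fixed durations.
\begin{description}
\item[Phase I] (\emph{Gathering}) Polylogarithmically many carriers are gathered near one point.
\item[Phase II] (\emph{Spreading}) Convoys bring a positive density of carriers to every part of the grid.
\item[Phase III] (\emph{Saturation}) These carriers inform almost all helpers.
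\item[Phase IV] (\emph{Last agents}) Every agent meets an informed helper.
\end{description}

\begin{lemm}\label{gather}
Start from a constant number $k$ of carriers. In time $\eps\Lambda+O(\log\Lambda)$ and with $\Lambda^{O(1)}$ probes, we obtain $\Lambda^{15d^3}$ carriers within distance $B$ of some point $x_1$, except with probability $2m^{-ck}$. Here $c$ does not depend on $k$. If we start from $a$ alone at time $0$, then $|x_1-x_0|\le\eps\Lambda$ w.h.p.
\end{lemm}
\begin{proof}
Let the $k$ carriers probe for time $\eps\Lambda$. By Lemma~\ref{probe} they obtain $k\eps\Lambda/2$ recruits, except with probability $m^{-ck}$. Each recruit then runs a convoy centered at its current position, with $u=0$ and quotas $e^{\eps hi}$ up to $C_0\Lambda^{15d^3}$. All of these fail with probability at most $(1-c_0)^{k\eps\Lambda/2}$. For the last claim, $x_1$ is reached from $x_0$ by two walks of duration at most $\eps\Lambda$ and a displacement of at most $1$. Apply~\eqref{gauss} to the $O(\Lambda)$ walks involved.
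\end{proof}

In the \bs\ we count $|x_1-x_0|\le\eps\Lambda$ as part of the success of Phase I. Let $\mathcal Z$ be the set of points of the unit-spaced lattice $x_1+\Z^d$ within distance
\[
D_1=\min\{D+\eps\Lambda,\sqrt dR\}+\sqrt d
\]
of $x_1$. Every node has a lift within $\sqrt d$ of $\mathcal Z$. In the \gs\ it has such a lift of each parity. Also $|\mathcal Z|\le C(R+1)^d$, so $|\mathcal Z|M\le Cm$.

\begin{lemm}\label{spread}
After a further time $\Theta=(1+O(\eps))\Psi$, except with probability $m^{-2}$, every $z\in\mathcal Z$ has its own $cM$ carriers within distance $B$.
\end{lemm}
\begin{proof}
Put $\beta=1-10\eps-dD_1^2/(2\Theta^2)$. Since $D_1\le D+2\eps\Psi$ and $D\le\Psi$, equation~\eqref{psi} gives, for $\Theta\ge\Psi$,
\[
\beta\Theta\ge(1-10\eps)\Theta-\Psi+\Lambda-O(\eps)\Psi .
\]
We can thus choose $\Theta=(1+O(\eps))\Psi$ with $\beta\Theta\ge\Lambda+\eps\Theta$. For each $z\in\mathcal Z$, run a convoy from $x_1$ with velocity $(z-x_1)/\Theta$ and quotas
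\[
k_i=\max\{\Lambda^2,\ \delta Me^{-\beta(\Theta-ih)}\},
\]
where $\delta$ is a small constant. Then $k_0=\Lambda^2$, so Phase I supplies enough carriers.

While $ih\le\Theta/2$ we have $k_i\le\Lambda^2+M/\sqrt m$. There are $\Lambda^{O(1)}$ rounds and convoys, so these probes add $o(1)$ to every load. Afterwards the centers of the convoys are at least $1/2$ apart. By~\eqref{load} and $\beta\ge\eps$, the remaining rounds add at most $C\sum_ik_i/M\le C\delta+o(1)$. For small $\delta$ all loads are therefore at most $\delta_0$. Some round fails with probability at most $\Lambda^{O(1)}e^{-c\Lambda^2}\le m^{-2}$.
\end{proof}

\begin{lemm}\label{saturate}
Keep $cM$ carriers for each $z\in\mathcal Z$ and let them walk freely for time $1+\sqrt\Lambda$. Let $U$ be the set of idle trajectories that meet none of them in this time. Then $\nu(U)\le m\exp(-\Lambda^{2/5})$, except with probability $m^{-3/2}$.
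\end{lemm}
\begin{proof}
Fix a node and take a lift of it within $\sqrt d$ of some $z\in\mathcal Z$. Translation by $2L$ edges along an axis gives another lift of the same parity. So there are at least $cN/M$ such lifts within $O(1)$ of $z$. After one unit of time, the expected number of carriers at the node is therefore at least $cM(N/M)\ell^{-d}=c\rho$. In the \bs\ this holds for the sum over two consecutive steps. The bound persists at later times because the uniform measure is stationary.

By Lemma~\ref{mass}(2), the probabilities that the carriers meet a fixed idle trajectory sum to at least $c\sqrt\Lambda/\log\Lambda$. Hence $\E\nu(U)\le m\exp(-c\sqrt\Lambda/\log\Lambda)$.

Expose the $O(m)$ independent walks one at a time. An increment of the Doob martingale of $\nu(U)$ is bounded by the mass of the exposed walk plus its mean. By Lemma~\ref{mass}(1) it has $L^4$ norm $O(\sqrt\Lambda)$. Burkholder's inequality gives $\E|\nu(U)-\E\nu(U)|^4\le Cm^2\Lambda^2$. A deviation of $m^{0.9}$ thus has probability at most $m^{-3/2}$.
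\end{proof}

Let $t_3$ be the end of Phase III. Put $s=(1+8\eps)\Lambda$ and $I=[t_3+1,t_3+1+s]$. A \emph{contact} of $b$ is a helper that meets the idle trajectory of $b$ during $I$. For this definition, in the \bs, we let every helper start its walk at time $t_3$. If some contact is informed by time $t_3$, then $b$ is informed by the end of $I$. Given the idle trajectory of $b$, the number of contacts is Poisson. Its mean $\mu_b$ is at least $c\Lambda/\log\Lambda$, by Lemma~\ref{mass}(3).

\begin{lemm}\label{last}
There is an event $\mathcal E_b$, depending only on $b$ and the helpers, with $\Pr(\mathcal E_b)\le\E e^{-(1-\eps)\mu_b}$ and the following property. The probability that Phases I--III succeed, $\mathcal E_b$ does not occur, and $b$ is uninformed at the end of $I$, is at most $m^{-3}$.
\end{lemm}
\begin{proof}
Let $\mathcal E_b$ be the event that $b$ has fewer than $\eta\mu_b$ contacts. The Poisson lower tail gives the first bound if $\eta=\eta(\eps)$ is small.

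Condition on $b$ and on successful Phases I--III. The helpers still uninformed at time $t_3$ lie in $U\setminus F$, where the Poisson process is unrevealed. At time $t_3+1$ the helpers from $U\setminus F$ have intensity at most $\nu(U)\max P_{\ell^2}\le C\nu(U)(R^d+1)/n$ at each node. By the Markov property, the number of contacts among them is Poisson with mean at most $\kappa\mu_b$, where $\kappa=\exp(-\Lambda^{1/3})$. It reaches $\eta\mu_b$ with probability at most $(e\kappa/\eta)^{\eta\mu_b}\le m^{-3}$.
\end{proof}

A static agent close to a wall is harder to hit than one in the interior. The next lemma shows that such agents are too few to matter.

\begin{lemm}\label{walls}
In the \bs\ on a small grid, $\E e^{-(1-\eps)\mu_b}=o(1/m)$.
\end{lemm}
\begin{proof}
Let $y$ be the node of $b$, and put $K(y)=\sum_{j\le s\ell^2}P_j(y,y)$. As in Lemma~\ref{mass}(2), we have $\mu_b\ge(1-\eps)sK/K(y)$.

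Let $d=2$. Then $m=KR^2\le K\Lambda^{O(1)}$, so $m\le K^2$. With probability $1-O(m^{-2})$, the node $y$ is at least $r_0=L/m^2$ edges from every wall. Since $s\ell^2/r_0^2=sKm^3$, estimate~\eqref{images} then gives $K(y)\le(1+o(1))K$. Hence $(1-\eps)\mu_b\ge(1+\eps)\Lambda$, as required.

Let $d\ge3$, and let $k$ be the number of walls within $r_0=\Lambda$ edges of $y$. Since $m=KR^2L^{d-2}$, each value of $k$ has probability at most $\Lambda^{O(1)}m^{-k/(d-2)}$. The values $k\ge d-2$ contribute $o(1/m)$, because $\mu_b\ge c\Lambda/\log\Lambda$. For $k\le d-3$ we claim that
\begin{equation}\label{wallgreen}
K(y)\le(1+o(1))\,K\,\frac{d-2}{d-2-k}.
\end{equation}
This gives $e^{-(1-\eps)\mu_b}\le m^{-(1+\eps)(1-k/(d-2))}$, and the lemma follows.

To prove the claim, note first that a walk on $\Z^j$, $j\ge4$, hits a given point other than its start with probability at most $1/(j-3)$. Indeed, in lattice units let $\alpha=j-4$ and $\phi(x)=1/(1+\alpha|x|^2)$. Put $v=|x|^2\ge1$ and $\omega=1+\alpha(v+1)$. By convexity, the average of $\phi$ over the neighbors of $x$ is
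\[
\frac1j\sum_{i=1}^j\frac{\omega}{\omega^2-4\alpha^2x_i^2}\le\frac1\omega+\frac{4\alpha^2v}{j\omega(\omega^2-4\alpha^2v)}\le\frac1{\omega-\alpha}=\phi(x).
\]
The last inequality holds because
\[
j(\omega^2-4\alpha^2v)-4\alpha v(\omega-\alpha)=\alpha\big[(\alpha(v-1)-3)^2+4v\big]+4>0.
\]
So $\phi$ is superharmonic off the origin, and the origin is hit from $x$ with probability at most $\phi(x)\le1/(j-3)$.

Now let $\mathcal O_i$ be the orbit of $y$ under the reflections in the first $i$ of the $k$ nearby walls. Let $\kappa_i$ be the expected number of visits to $\mathcal O_i$ of an infinite lattice walk started in $\mathcal O_i$. Then $\kappa_0=K$, and $\mathcal O_{i+1}$ consists of $\mathcal O_i$ and a mirror copy. To reach the copy, the projection of the walk on the $d-i$ coordinates not yet reflected must hit a given point other than its start. Hence $\kappa_{i+1}\le\kappa_i(d-i-2)/(d-i-3)$, and $\kappa_k\le K(d-2)/(d-2-k)$. Finally $K(y)\le\kappa_k+o(1)$ by~\eqref{images}. This proves~\eqref{wallgreen}.
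\end{proof}

\begin{theo}\label{UB}
With high probability, $\lambda\bt\le(1+o(1))(\Psi+\Lambda)$.
\end{theo}
\begin{proof}
On a large grid, use Lemma~\ref{large} and a union bound over $b$. On a small grid, run Phase I from the source alone. By Lemmas~\ref{gather}--\ref{saturate}, w.h.p.\ Phases I--III succeed for each of the $O(1)$ families of helpers. By Lemmas~\ref{last} and~\ref{walls}, w.h.p.\ every agent is then informed by the end of $I$, which is at time $(1+O(\eps))(\Psi+\Lambda)$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\noindent\emph{Remark.} If $\Omega(n)\le m\le n^{O(1)}$, fix $\eps$ and apply Lemma~\ref{large} to each pair $a,b$ within a subsystem of $\min\{m,\rho_0n\}$ agents. It fails with probability $\exp(-n^{\Omega(1)})$. Thus $\bt$ and $\gt$ are $O(L)$ w.h.p. They are $\Omega(L)$ because a rumor crosses at most one edge per step.

\subsection{A lower bound on the broadcasting time}
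For lower bounds we may assume that the agents form a Poisson process with intensity $\nu$, with the source added in the \bs. To see this, take a Poisson system with mean $m+m^{2/3}$, for which the right-hand sides of~\eqref{main} are asymptotically the same. W.h.p.\ the real system is obtained from it by deleting a uniformly random $o(1)$ fraction of the agents. An agent, or a pair, witnessing that the process is unfinished survives this deletion w.h.p.

We use the Mecke formula~\cite{LP}. It computes the expected sum over $k$-tuples of distinct Poisson points by integrating against $\nu^k$, with the $k$ points added to the process. Lemmas~\ref{chains} and~\ref{isolated} hold in both scenarios.

\begin{lemm}\label{chains}
Let a rumor start at time $0$ from an added agent at $x_0$, and let $|\theta|\le2d$. For an agent $b$ informed by time $t$, let $x_b$ be its position at time $t$, lifted along the chain of transmissions that informed it. Then
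\[
\E\sum_be^{\theta\cdot(x_b-x_0)}\le Ce^{\alpha t},\qquad \alpha=1+\eps+\frac{|\theta|^2}{2d}.
\]
The same holds if $x_b$ is the lifted position at which $b$ was informed.
\end{lemm}
\begin{proof}
An informed agent is the end of a chain of distinct agents $a_0,\dots,a_k$, informed at times $0=t_0\le\dots\le t_k$. Here $t_i$ is the first time, from $t_{i-1}$ on, at which $a_{i-1}$ meets the idle trajectory of $a_i$. This condition does not involve the walk of $a_i$ after $t_i$. Give the chain the weight $e^{\theta\cdot(x-x_0)-\alpha t_k}$, where $x$ is its last lifted meeting point. By the Mecke formula and the Markov property, the chains with $k$ links have expected total weight at most $\chi^k$, where
\[
\chi=\rho\sum_{j\ge0}e^{-\alpha\lambda j}\,\E\big(e^{\theta\cdot S_j}\,Q_j\big).
\]
Here $S$ is a lattice walk from $0$. The factor $Q_j$ is the probability, given $S$, that a lifted idle trajectory through $S_j$ at step $j$ has not met $S$ before.

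Each step of $S$ has exponential moment $e^{\lambda\alpha'}$, with $\alpha'=|\theta|^2/(2d)+o(1)$. By~\eqref{j0}, the terms $j\le j_0$ contribute $o(1)$. For $j>j_0$, bound $Q_j$ by the probability $Q'$ of no meeting in the preceding $j_0$ steps. This depends only on the last $j_0$ increments of $S$, and $\E Q'\le q_{j_0}$. By~\eqref{gauss}, the sum $S'$ of these increments satisfies $|S'|\le(\log\ell)^{-1/2}$, except with probability $C\ell^{-c}=o(K^{-2})$. Cauchy--Schwarz gives $\E(e^{\theta\cdot S'}Q')\le(1+o(1))/K$. Therefore
\[
\chi\le o(1)+(1+o(1))\,\lambda\sum_{j\ge0}e^{-(\alpha-\alpha')\lambda j}=\frac{1+o(1)}{1+\eps}.
\]
So $\sum_k\chi^k\le C$, which proves the second assertion. For the first, the walk from $t_k$ to $t$ contributes a further factor of at most $e^{\alpha(t-t_k)}$.
\end{proof}

Put $t_-=(1-6\eps)\Psi$. Call an agent \emph{early} if it is informed by time $t_-$, and a node \emph{far} if its distance from $x_0$ is at least $D'=(1-\eps)D$. Take $O(1)$ unit vectors such that every $z$ has inner product at least $(1-\eps)|z|$ with one of them. Apply Lemma~\ref{chains} in these directions, with $|\theta|=dD'/t_-$. By~\eqref{psi}, for either meaning of position,
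\begin{equation}\label{early}
\E\,\#\{\text{early agents at far nodes}\}\le C\exp\Big((1+\eps)t_--(1-4\eps)\frac{dD^2}{2\Psi}\Big)\le Cme^{-\eps\Psi}.
\end{equation}

The remaining term $\Lambda$ comes from agents that meet nobody for a long time. For the lower bounds we put $s=(1-\eps)\Lambda$.

\begin{defi}[isolated agent]
Fix an interval $I$ of length $s$, one of its endpoints, and a set $W$ of at least $cn$ nodes. In the \gs, let $H_b$ be the set of trajectories that meet $b$ during $I$. In the \bs, let $H_b$ be the set of marked trajectories whose walk visits the node of $b$ within time $s$ of its start. Agent $b$ is \emph{eligible} if its idle trajectory is in $W$ at the chosen endpoint and $\nu(H_b)\le(1-\eps/2)\Lambda$. An eligible agent is \emph{isolated} if no other Poisson agent lies in $H_b$. Its \emph{weight} is $e^{\nu(H_b)}$.
\end{defi}

\begin{lemm}\label{isolated}
W.h.p.\ the isolated agents have total weight at least $cm$. Moreover, for independent agents $a,b$, possibly with different choices of $I$ and $W$,
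\begin{equation}\label{overlap}
\E\big(e^{\nu(H_a\cap H_b)}-1;\ a,b\text{ eligible}\big)=o(1).
\end{equation}
\end{lemm}
\begin{proof}
A given walk lies in $H_b$, for a random $b$, with probability equal to its mass divided by $m$. By Lemma~\ref{mass}(1) and Cauchy--Schwarz, $\E\nu(H_a\cap H_b)\le Cs^2/m$. For eligible agents $e^{\nu(H_a\cap H_b)}-1\le m^{1-\eps/2}\nu(H_a\cap H_b)$. This gives~\eqref{overlap}.

Given the position of $b$ at either endpoint, $\E\nu(H_b)\le\bar s\le(1+o(1))s$. In the \gs\ this is Lemma~\ref{mass}(1) with reversibility. In the \bs\ it follows by reversing a walk at its first visit to $b$. By Markov's inequality, an agent is eligible with probability $p\ge c$.

Let $Y$ be the total weight. The Mecke formula gives $\E Y=mp$ and
\[
\E Y^2\le m^{2-\eps/2}+m^2\,\E\big(e^{\nu(H_a\cap H_b)};\ a,b\text{ eligible}\big)=(1+o(1))m^2p^2 .
\]
Chebyshev's inequality completes the proof.
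\end{proof}

\begin{theo}\label{LB}
With high probability, $\lambda\bt\ge(1-o(1))(\Psi+\Lambda)$.
\end{theo}
\begin{proof}
Let $T=t_-+s$, and let $W$ be the set of nodes within $\eps D/2$ of the corner farthest from $x_0$. For an added agent $b$, let $\mathcal C_b$ be the following event: in the system without $b$, the walk of some early agent visits the node of $b$ within time $T$ of its start. If $b$ is isolated and is informed by time $T$, then $\mathcal C_b$ occurs.

We claim that $\Pr(b\in W,\ \mathcal C_b)=o(1)$. The walk of an agent is independent of whether that agent is early. By Lemma~\ref{mass}(1), it covers an expected fraction at most $CT/m$ of the nodes in time $T$. By~\eqref{early}, the early agents that start at far nodes contribute at most $CTe^{-\eps\Psi}=o(1)$.

If $R\le\Lambda^{3/4}$, then $\Psi\sim\Lambda$, and Lemma~\ref{chains} with $\theta=0$ gives the same bound for all early agents. If $R>\Lambda^{3/4}$, then $D^2/T\ge c\sqrt T$. A walk that starts at a node that is not far must travel $\eps D/2$ to enter $W$. By~\eqref{gauss}, Lemma~\ref{mass}(1) and Cauchy--Schwarz, all such walks together contribute at most $CTe^{-cD^2/T}=o(1)$. The claim follows.

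Conditioning on the isolation of $b$ deletes the agents in $H_b$, which makes $\mathcal C_b$ less likely. So the isolated agents informed by time $T$ have expected total weight at most $m\Pr(b\in W,\ \mathcal C_b)=o(m)$. By Lemma~\ref{isolated}, w.h.p.\ some isolated agent is uninformed at time $T\ge(1-6\eps)(\Psi+\Lambda)$.
\end{proof}

\subsection{The Frog Model on the infinite grid}
In this subsection lengths are counted in edges and times in steps. Put i.i.d.\ numbers of agents on the nodes of $\Z^d$, with law Bernoulli$(\rho)$ or Poisson$(\rho)$, and start the rumor from an agent at the origin. By~\cite{AMPR}, the time of the first visit to $jx$, divided by $j$, converges almost surely to a deterministic norm, $\mu^{\mathrm{Ber}}_\rho(x)$ or $\mu^{\mathrm{Poi}}_\rho(x)$. Its unit ball is the limit shape. For $d=2$, let $K=\frac1\pi\log(1/\rho)$.

\begin{theo}\label{shape}
As $\rho\to0$, both norms equal $(1+o(1))\,|x|\sqrt{dK/(2\rho)}$, uniformly in $x\ne0$.
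\end{theo}
\begin{proof}
Consider the Poisson law first. The proofs of Lemmas~\ref{mass}--\ref{large} and~\ref{chains} apply with $\Gamma$ trivial and $n=m=\infty$. Helpers and reserves are obtained by thinning. In Lemma~\ref{large}, the assumption of a large grid was used only to make $R$ large compared with $\log N$ and to compare the error with $m^{-3}$.

Fix a small $\rho$ and a target $y$, and let $R=D=|y|/\ell\to\infty$. By Lemma~\ref{large}, with probability tending to one, $y$ is visited within $(1+O(\eps))|y|\ell\sqrt{d/2}$ steps. Next apply Lemma~\ref{chains}, with $\theta=\sqrt{2d}\,y/|y|$, at each of the first $(1-\eps)|y|\ell\sqrt{d/2}$ steps. It shows that $y$ is visited during these steps with probability at most $C|y|\ell e^{-cD}\to0$. Since $\ell=\sqrt{K/\rho}$, the Poisson case follows.

For the Bernoulli law we have
\[
\mu^{\mathrm{Poi}}_{-\log(1-\rho)}\le\mu^{\mathrm{Ber}}_\rho\le\mu^{\mathrm{Poi}}_\rho .
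\]
The first inequality is stochastic domination. The second follows from a result of Johnson and Junge~\cite[Corollary~9]{JJ}: the limit shape can only grow when the law of the number of agents per node is raised in the increasing concave order. In this order Bernoulli$(\rho)$ dominates Poisson$(\rho)$.
\end{proof}

\section{The \gs}\label{sec:gs}
We return to the units of Section~\ref{sec:prelim}. There are now $m$ rumors, and the slowest of them loses an additional time $\Lambda$ before it starts to spread.

\subsection{An upper bound on the gossiping time}
\begin{lemm}\label{start}
Let the grid be small and let $k$ be a constant. An agent that probes alone for time $s=(1+8\eps)\Lambda$ obtains fewer than $k$ recruits with probability $O(\Lambda^{k-1}e^{-(1-5\eps)s})=o(1/m)$. Moreover, $\E e^{-(1-\eps)\mu_b}=o(1/m)$.
\end{lemm}
\begin{proof}
All loads are $o(1)$. By Lemma~\ref{probe}, the number of recruits dominates a binomial variable with $s/h$ trials and success probability $(1-5\eps)h$. This gives the first claim.

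Next, $\E e^{-\mu_b}$ is the probability that $b$ has no contact. Apply the first claim with $k=1$ to $b$ on the interval $I$ of Lemma~\ref{last}. This gives $\E e^{-\mu_b}\le Ce^{-(1-5\eps)s}$. By Jensen's inequality, $\E e^{-(1-\eps)\mu_b}\le Ce^{-(1-6\eps)s}=o(1/m)$.
\end{proof}

\begin{theo}\label{UG}
With high probability, $\lambda\gt\le(1+o(1))(\Psi+2\Lambda)$.
\end{theo}
\begin{proof}
On a large grid, use Lemma~\ref{large} and a union bound over pairs.

On a small grid, choose $k$ so that the error in Lemma~\ref{gather} is at most $m^{-2}$. Before Phase I, let $a$ collect $k$ carriers as in Lemma~\ref{start}. For each $a$ and each of the $O(1)$ families of helpers, this step and Phases I--III succeed with probability $1-o(1/m)$. For each $b$ and each family, $\Pr(\mathcal E_b)=o(1/m)$ by Lemma~\ref{start}. So w.h.p.\ all these phases succeed and no $\mathcal E_b$ occurs. By Lemma~\ref{last} and a union bound over pairs, w.h.p.\ every agent then knows every rumor at the end of $I$. This time is now $(1+O(\eps))(\Psi+2\Lambda)$.
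\end{proof}

\subsection{A lower bound on the gossiping time}
We look for two agents near opposite corners, one isolated at the beginning of the process and the other at the end.

\begin{theo}\label{LG}
With high probability, $\lambda\gt\ge(1-o(1))(\Psi+2\Lambda)$.
\end{theo}
\begin{proof}
Work in the Poisson model, with $s=(1-\eps)\Lambda$ and $T=t_-+2s$. Let $W_1$ and $W_2$ be the sets of nodes within $\eps D/3$ of two opposite corners. A \emph{sender} is an agent isolated on $[0,s]$ that is in $W_1$ at time $s$. A \emph{receiver} is an agent isolated on $[T-s,T]$ that is in $W_2$ at time $T-s$. Give a pair consisting of a sender and a receiver the product of their weights. By Lemma~\ref{isolated}, w.h.p.\ the pairs have total weight at least $cm^2$. By the Mecke formula, the pairs whose two members coincide have expected total weight at most $m^{2-\eps/2}$.

For distinct added agents $a,b$, let $\mathcal C_{ab}$ be the event that $a\in W_1$ at time $s$, that $b\in W_2$ at time $s+t_-$, and that a rumor released by $a$ at time $s$ reaches $b$ by time $s+t_-$. By~\eqref{early} and the Mecke formula, $\Pr(\mathcal C_{ab})\le Ce^{-\eps\Psi}=o(1)$.

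If the rumor of a sender $a$ reaches a receiver $b$ by time $T$, then $\mathcal C_{ab}$ occurs. Given their trajectories, both are isolated with probability at most $e^{-\nu(H_a\cup H_b)}$. Conditioning on this only deletes agents. So the pairs for which the rumor arrives have expected total weight at most
\[
m^2\,\E\big(e^{\nu(H_a\cap H_b)}\Pr(\mathcal C_{ab}\mid a,b);\ a,b\text{ eligible}\big)\le m^2\big(\Pr(\mathcal C_{ab})+o(1)\big)=o(m^2),
\]
by~\eqref{overlap}. Hence w.h.p.\ some receiver still misses the rumor of some sender at time $T\ge(1-6\eps)(\Psi+2\Lambda)$.
\end{proof}

\end{document}
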